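\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Tropical hyperplane arrangements and spread out simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study where the unit simplices of a fine mixed subdivision of a dilated simplex can be placed. A subsimplex of size $k$ holds at most $k$ of them, and Ardila and Billey conjectured that this is the only restriction. We prove, in every dimension, that near the center of the simplex this is correct up to a power of $\log k$, even for regular subdivisions. The same construction places arbitrary fine mixed subdivisions of a fixed size at prescribed positions inside a larger one.
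\end{abstract}

\maketitle

\section{Introduction}

A tropical hyperplane cuts $(d-1)$-dimensional space into $d$ sectors. An arrangement of $n$ such hyperplanes is dual to a regular mixed subdivision of the simplex $n\Delta_{d-1}$, or equivalently to a regular subdivision of $\Delta_{n-1}\times\Delta_{d-1}$ \cite{DS, Santos}. Ardila and Develin \cite{AD} introduced tropical oriented matroids to capture the combinatorics of these arrangements. Their conjecture that tropical oriented matroids correspond to arbitrary subdivisions was proved by Oh and Yoo \cite{OY} for triangulations, and by Horn \cite{Horn} in general.

Two applications were proposed in \cite{AD}. One was to show that the triangulations of a product of two simplices are connected by flips; Liu \cite{Liu} showed that in general they are not. The other was the spread out simplices conjecture of Ardila and Billey \cite{AB}, which comes from the geometry of generic flags. It predicts that a collection of unit simplices is part of a fine mixed subdivision exactly when each subsimplex of size $k$ contains at most $k$ of them. This was proved for $d=3$ by Ardila and Billey, for $n=3$ by Ardila and Ceballos \cite{AC}, and by Santos \cite{SantosAcyclic} when the $n$ simplices are at $n$ different distances from one facet. These results give no general sufficient condition in terms of the number of simplices in each subsimplex, and we know of no earlier one for $d\geq 4$.

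In this paper we prove such a condition, and it differs from the necessary one by a logarithmic factor. Suppose that a collection of unit simplices lies near the center of $n\Delta_{d-1}$, and that each subsimplex of size $k\ge 2$ contains at most
\[
\max\left\{1,\ \frac{\varepsilon k}{(\log k)^{\gamma}}\right\}
\]
of them, where $\varepsilon$ and $\gamma$ depend only on $d$. We show that the collection is then part of a fine mixed subdivision, with every simplex exactly in its place. The subdivision is regular, so it comes from a true tropical hyperplane arrangement. It follows that any $m\geq 2$ spread out simplices can be realized once their positions are dilated by a factor $O((\log m)^{\gamma})$ and moved to the center of a larger simplex. We do not prove the conjecture itself: we lose the logarithmic factor, and we stay away from the boundary.

The main obstacle is that each prescribed simplex sends walls across the whole subdivision, and these walls displace the other simplices. The positions therefore satisfy a system of discontinuous equations. We solve it one scale at a time, using random changes in the remaining hyperplanes to keep the walls apart. The closest earlier idea that we know is Feige's use of random maps at many scales to lay out a set of small local density along a line \cite{Feige}; see \cite{KMZ} for a continuous version of that problem. Here we need $\binom d2$ layouts at once, and each of them changes the others.

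\medskip

Section \ref{sec:defs} collects the background on mixed subdivisions and two facts from probability. Section \ref{sec:sparse} states the main theorems and derives two corollaries, and Section \ref{sec:questions} discusses the hypotheses. In Section \ref{sec:equations} we reduce the theorems to a system of equations. Section \ref{sec:approx} shows how to improve an approximate solution of that system, and Section \ref{sec:exact} turns it into an exact one.

\section{Basic definitions}\label{sec:defs}

We fix $d\geq 3$ and write $\Delta=\Delta_{d-1}$ for the convex hull of the standard basis $e_1,\ldots,e_d$ of $\RR^d$. For nonempty $A\subseteq[d]$, let $\Delta_A$ be the face with vertices $e_j$, $j\in A$. Logarithms are to base $2$.

\begin{defn}
A \textbf{subsimplex of size $k$} of $n\Delta$ is a set $p+k\Delta$, where $p\in\ZZ_{\geq0}^d$ has coordinate sum $n-k$. We call $p$ its \textbf{position}. A \textbf{unit simplex} is a subsimplex of size $1$.
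\end{defn}

\begin{defn}
A \textbf{fine mixed cell} is a Minkowski sum $\Delta_{A_1}+\cdots+\Delta_{A_n}$ whose dimension is the sum of the dimensions of its summands. A \textbf{fine mixed subdivision} of $n\Delta$ is a subdivision into fine mixed cells which meet face to face, summand by summand.
\end{defn}

By the Cayley trick, these subdivisions correspond to the triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ \cite{Santos}. The basic source of examples is tropical.

\begin{defn}
The \textbf{tropical hyperplane} with \textbf{apex} $u\in\RR^d$ divides $\RR^d$ into $d$ closed \textbf{sectors}. Sector $j$ consists of the points $x$ for which $x_j-u_j$ is a largest coordinate of $x-u$. Given hyperplanes $1,\ldots,N$, we write $A_i(x)$ for the set of sectors of hyperplane $i$ containing $x$.
\end{defn}

\begin{thm}\cite{DS, Santos}\label{thm:dual}
Give $N$ tropical hyperplanes positive integer multiplicities $w_1,\ldots,w_N$ with sum $n$. The polytopes
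\[
w_1\Delta_{A_1(x)}+\cdots+w_N\Delta_{A_N(x)},\qquad x\in\RR^d,
\]
form a mixed subdivision of $n\Delta$. For generic apexes, the dimension of each cell is the sum of the dimensions of these $N$ summands.
\end{thm}

The subdivisions obtained in this way are called \textbf{regular}. Under the Cayley trick the apexes are the heights of a regular subdivision, so a small perturbation of the apexes can only refine it.

\begin{defn}
A collection of unit simplices in $n\Delta$ is \textbf{spread out} if, for every $k$, each subsimplex of size $k$ contains at most $k$ of them. It is \textbf{realizable} if its members are all cells of one fine mixed subdivision of $n\Delta$, and \textbf{regularly realizable} if that subdivision can be chosen to be regular.
\end{defn}

Ardila and Billey showed that a fine mixed subdivision of $n\Delta$ has exactly $n$ unit simplices, and that they are spread out \cite[Proposition 8.2]{AB}. They also showed that the spread out collections are the independent sets of a matroid of rank $n$, the matroid of lines of $d$ generic flags. Since independent sets extend to bases, their conjecture can be put as follows.

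\begin{conj}\cite[Conjecture 7.1]{AB}\label{conj:AB}
Every spread out collection of unit simplices is realizable.
\end{conj}

We will use the following forms of the bounded differences inequality and the local lemma.

\begin{thm}\cite{McD}\label{thm:mcd}
Let $Y$ be a function of finitely many independent random variables, and suppose that changing the $j$th variable changes $Y$ by at most $\kappa_j$. Then for $\delta>0$ the probability that $Y\geq\EE Y+\delta$ is at most $\exp(-2\delta^2/\sum_j\kappa_j^2)$.
\end{thm}

\begin{thm}\cite{EL}, \cite[Corollary 5.1.2]{AS}\label{thm:lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $\rho$, and shares variables with at most $D$ other events. If $e\rho(D+1)\leq1$, then with positive probability none of the events occurs.
\end{thm}

\section{Sparse collections of simplices}\label{sec:sparse}

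Let $\gamma=10d^2$. We have not tried to optimize this exponent.

\begin{defn}
A collection of distinct subsimplices of $n\Delta$, all of the same size, is \textbf{$\varepsilon$-sparse} if each subsimplex of size $k\geq2$ contains at most $\max\{1,\varepsilon k/(\log k)^\gamma\}$ of them. It is \textbf{central} if it is contained in a subsimplex $b+\ell\Delta$ with $b_j\geq3\ell$ for all $j$.
\end{defn}

A central collection may range over a simplex of size $\lfloor n/(3d+1)\rfloor$. Any collection in $n\Delta$ becomes central in $(3d+1)n\Delta$ after translation by $(3n,\ldots,3n)$, so centrality puts no restriction on the shape of a collection. Our main result is the following.

\begin{thm}\label{thm:main}
For every $d\geq3$ there is an $\varepsilon>0$ such that, for all $n$, every central $\varepsilon$-sparse collection of unit simplices in $n\Delta_{d-1}$ is regularly realizable.
\end{thm}

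It is the case $w=1$ of a theorem which assembles many small subdivisions, regular or not, into a large one. In the language of \cite{AD}, the pieces are arbitrary generic tropical oriented matroids with parameters $(w,d)$.

\begin{thm}\label{thm:plant}
For every $d\geq3$ and $w\geq1$ there is an $\varepsilon>0$ with the following property. Let $p_1+w\Delta,\ldots,p_m+w\Delta$ be a central $\varepsilon$-sparse collection in $n\Delta$, and let $\mathcal S_1,\ldots,\mathcal S_m$ be fine mixed subdivisions of $w\Delta$. Then some fine mixed subdivision of $n\Delta$ contains the translates $p_1+\mathcal S_1,\ldots,p_m+\mathcal S_m$. If all the $\mathcal S_i$ are regular, it can be chosen to be regular.
\end{thm}

We prove Theorem \ref{thm:plant} in Sections \ref{sec:equations} to \ref{sec:exact}. First we record what it says about collections which are only assumed to be spread out.

\begin{cor}
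There is a constant $c=c(d)$ with the following property. Let $p_1,\ldots,p_m$ be the positions of $m\geq2$ spread out unit simplices in $n\Delta$. Let $C\geq c(\log m)^\gamma$ be an integer, and put $\ell=C(n-1)+1$. Then the unit simplices with positions $Cp_i+(3\ell,\ldots,3\ell)$ are regularly realizable in $(3d+1)\ell\Delta$.
\end{cor}

\begin{proof}
The new collection is central. Suppose that a subsimplex of size $k$ contains $r\geq2$ of its members. Since the old collection is spread out, $k-1\geq C(r-1)$, so $k\geq Cr/2\geq c$. Let $c$ be large. If $k\geq m^2$, then $r\leq\sqrt k\leq\varepsilon k/(\log k)^\gamma$. Otherwise $\log k\leq2\log m$, and $r\leq2k/C\leq\varepsilon k/(\log k)^\gamma$. So Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}
For fixed $d$, every central spread out collection of unit simplices in $n\Delta$ can be partitioned into $O((\log n)^\gamma)$ regularly realizable collections.
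\end{cor}

\begin{proof}
Identify a position with its first $d-1$ coordinates. List the positions so that those in any dyadic cube are consecutive, and color them cyclically with $Q=\lceil 2^{d+2}d(\log n)^\gamma/\varepsilon\rceil$ colors.

The positions in a subsimplex of size $k$ are covered by $2^{d-1}$ dyadic cubes of side less than $2k$. The simplices with positions in one such cube lie in a subsimplex of size at most $4dk$, so there are at most $4dk$ of them. A subsimplex of size $k$ therefore contains at most $2^{d-1}(1+4dk/Q)$ simplices of each color. This is at most $\varepsilon k/(\log k)^\gamma$ once $k$ exceeds a constant $k_0$. Finally, a unit simplex shares a subsimplex of size at most $k_0$ with a bounded number of others. We can thus split each color into a bounded number of classes in which no two simplices do so. These classes are $\varepsilon$-sparse.
\end{proof}

\section{Two questions}\label{sec:questions}

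A realizable collection is spread out, so the bound in Theorem \ref{thm:main} cannot be raised by more than a factor $(\log k)^\gamma/\varepsilon$. Ardila and Billey asked whether regular subdivisions might suffice in Conjecture \ref{conj:AB}, but Yoo found six spread out triangles in $6\Delta_2$ which are not regularly realizable \cite[Section 8.1]{AC}. Some additional hypothesis is therefore needed for the conclusion of Theorem \ref{thm:main}. We do not know how far ours can be weakened.

\begin{ques}
Does Theorem \ref{thm:main} hold with $\gamma=0$?
\end{ques}

Our proof produces Lipschitz functions which take well separated values at the prescribed positions. Vitushkin, Ivanov and Melnikov constructed a planar set of positive length which has no Lipschitz map onto an interval; see \cite{Keleti, KMZ}. This suggests that a positive answer would need a different method.

\begin{ques}
Does Theorem \ref{thm:main} hold for collections which are not central?
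\end{ques}

We use centrality only to make room for the auxiliary hyperplanes of the next section.

\section{The position equations}\label{sec:equations}

From now on we fix a central $\varepsilon$-sparse collection as in Theorem \ref{thm:plant}, with $m\geq1$, and we let $\ell$ be as in the definition of centrality.

Let $V\subset\RR^d$ be the space of vectors with coordinate sum $0$. A \textbf{root} is a vector $e_j-e_l$ with $j<l$; the letters $\alpha$ and $\beta$ always denote roots. We give $V$ the norm
\[
\|x\|=\max_\alpha|\alpha\cdot x|=\max_jx_j-\min_jx_j .
\]
Every root has norm $2$, and for $x\in V$ we have $|x_j|\leq\|x\|$ and
\begin{equation}\label{eq:roots}
\sum_\alpha(\alpha\cdot x)\,\alpha=dx .
\end{equation}

We will put a hyperplane of multiplicity $w$ at each of $m$ points $v_1,\ldots,v_m\in V$. By Theorem \ref{thm:dual}, the position of the cell dual to $v_i$ is found by counting the sectors which contain $v_i$; this is the regular case of the formula for positions in \cite{AC}. Let $\sigma(x)=e_j$, where $j$ is the first index at which $x_j$ is largest. The contribution of the other $m-1$ hyperplanes is
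\[
q_i(v)=w\sum_{i'\neq i}\sigma(v_i-v_{i'}).
\]
We put $z_i=p_i-(n-wm)e_d$, so that $z_i-q_i(v)$ is an integer vector in $V$.

The rest of $p_i$ will be supplied by auxiliary hyperplanes. Their apexes are so far away that, near the points $v_i$, each of them has at most one wall $\alpha\cdot x=\theta$. In the next definition, $c_{i\alpha}$ counts the walls of direction $\alpha$ that $v_i$ has passed, up to a constant.

\begin{defn}
An \textbf{exact solution} consists of points $v_i\in V$ and integers $c_{i\alpha}$ which satisfy the following four conditions:
\begin{itemize}
\item Position: $z_i=q_i(v)+\sum_\alpha c_{i\alpha}\,\alpha$ for all $i$.
\item Separation: $\alpha\cdot v_i\neq\alpha\cdot v_{i'}$ for all $\alpha$ and all $i\neq i'$.
\item Monotonicity: If $\alpha\cdot v_i<\alpha\cdot v_{i'}$, then $c_{i\alpha}\leq c_{i'\alpha}$.
\item Room: $w(m-1)+(d-1)|c_{i\alpha}-c_{i'\alpha}|\leq3\ell$ for all $\alpha$, $i$ and $i'$.
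\end{itemize}
\end{defn}

\begin{prop}\label{prop:reduce}
If there is an exact solution, then the conclusion of Theorem \ref{thm:plant} holds.
\end{prop}

\begin{proof}
Start with hyperplanes of multiplicity $w$ with apexes $v_1,\ldots,v_m$. All further hyperplanes will have multiplicity $1$.

Let $\alpha=e_j-e_l$, and let $c_\alpha^-$ and $c_\alpha^+$ be the least and the greatest of the $c_{i\alpha}$. For each integer $c$ with $c_\alpha^-<c\leq c_\alpha^+$, separation and monotonicity give a number $\theta$ such that $\alpha\cdot v_i>\theta$ when $c_{i\alpha}\geq c$, and $\alpha\cdot v_i<\theta$ otherwise. Add a hyperplane whose apex has $j$th coordinate $\theta$, $l$th coordinate $0$, and all other coordinates very large. It has $v_i$ in the interior of sector $j$ in the first case, and of sector $l$ in the second.

Each $v_i$ now lies in the interior of a sector of every hyperplane other than its own. Counting these sectors with multiplicity gives the vector
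\[
\pi_i=q_i(v)+\sum_{\alpha=e_j-e_l}\Big((c_{i\alpha}-c_\alpha^-)e_j+(c_\alpha^+-c_{i\alpha})e_l\Big).
\]
By the position condition, $p_i-\pi_i$ does not depend on $i$. By the room condition every coordinate of $\pi_i$ is at most $3\ell$, so by centrality $p_i-\pi_i$ is nonnegative. For each $j$, add $(p_i-\pi_i)_j$ hyperplanes which have all the points $v_1,\ldots,v_m$ in the interior of sector $j$. The cell dual to $v_i$ is then $p_i+w\Delta$; in particular, the total multiplicity is $n$. This remains true after a small perturbation of all the apexes, so we may assume that they are generic.

By Theorem \ref{thm:dual}, each cell of the resulting subdivision is affinely isomorphic to the product of its summands. The first $m$ summands are faces of $w\Delta$, and the others are faces of $\Delta$. Subdivide the $i$th summand, for $i\leq m$, by the restriction of $\mathcal S_i$ to that face, and take the product subdivision. (This is a standard way to refine a mixed subdivision; compare \cite{OS}.) The new cells are fine mixed cells. The subdivision induced on a face of an old cell is the one that the same rule assigns to that face, so the pieces fit together. We obtain a fine mixed subdivision containing every $p_i+\mathcal S_i$.

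Finally, suppose that each $\mathcal S_i$ is regular, with apexes $u_{i1},\ldots,u_{iw}$. In this case we replace the hyperplane at $v_i$ by $w$ hyperplanes with apexes $v_i+\delta u_{i1},\ldots,v_i+\delta u_{iw}$. For small $\delta>0$, the dual subdivision contains $p_i+\mathcal S_i$ for all $i$. A further generic perturbation makes it fine, and leaves alone the cells that were already fine.
\end{proof}

\section{Properties of approximate solutions}\label{sec:approx}

We first replace the integers $c_{i\alpha}$ by real numbers of the form $(\alpha\cdot v_i)/d+h_\alpha(\alpha\cdot v_i)$, where $h_\alpha:\RR\to\RR$ has a small Lipschitz constant. Such functions $h_\alpha$ determine two maps from $V$ to $V$,
\[
G(x)=\sum_\alpha h_\alpha(\alpha\cdot x)\,\alpha\qquad\text{and}\qquad H(x)=x+G(x).
\]
By \eqref{eq:roots}, the position condition becomes $z_i=q_i(v)+H(v_i)$. If all the $h_\alpha$ are $L$-Lipschitz, then $G$ is $d^2L$-Lipschitz. For a second family of functions $h'_\alpha$ we will write $G'$ and $H'$.

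The term $q_i(v)$ can only jump when two points cross in a direction $\alpha$. To control it, we will keep the points from crowding near any hyperplane $\alpha\cdot x=\theta$. For this we need to do the same near the intersections of such hyperplanes.

\begin{defn}
A \textbf{flat} of rank $r\geq1$ is the set $F$ of roots $e_j-e_l$ for which $j$ and $l$ lie in the same block of a given partition of $[d]$ into $d-r$ blocks. We write $\|x\|_F=\max_{\alpha\in F}|\alpha\cdot x|$. The \textbf{$F$-ball} with center $y$ and radius $s$ is $\{x\in V:\|x-y\|_F<s\}$.
\end{defn}

The flats of rank $1$ are the single roots, and their balls are slabs. The only flat of rank $d-1$ is the set of all roots, and its balls are the open balls of $V$.

In the rest of the paper, constants implied by $O(\cdot)$ depend only on $d$ and $w$. Since $\|\cdot\|_F$ is a norm on an $r$-dimensional quotient of $V$, an $F$-ball of radius $Ks$ with $K\geq1$ is covered by $O(K^r)$ $F$-balls of radius $s$.

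Let $S\geq1$ be a number to be chosen later. For integers $t\geq1$ put
\[
s_t=S\,t\,2^t\qquad\text{and}\qquad M_{r,t}=2^t\,t^{-10dr}.
\]

\begin{defn}
An \textbf{approximate solution of level $t$} consists of functions $h_\alpha$ and points $v_i\in V$ which satisfy the following three conditions:
\begin{itemize}
\item Slope: Each $h_\alpha$ is $t^{-5}$-Lipschitz.
\item Error: The vectors $E_i=z_i-q_i(v)-H(v_i)$ satisfy $\|E_i\|\leq s_t/t^2$.
\item Spreading: If $F$ is a flat of rank $r\leq d-2$, then each $F$-ball of radius $s_t$ contains $v_i$ for at most $M_{r,t}$ indices $i$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:walls}
Consider an approximate solution of level $t$, and let $K\geq1$.
\begin{enumerate}
\item If $\|v_i'-v_i\|\leq Ks_t$ for all $i$, then $\|q_i(v')-q_i(v)\|=O(KM_{1,t})$ for all $i$.
\item If the points $v_i$, $i\in I$, are at mutual distances at most $Ks_t$, then the simplices $p_i+w\Delta$, $i\in I$, lie in a subsimplex of size $O(Ks_t)$.
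\end{enumerate}
\end{lem}

\begin{proof}
The vector $\sigma(x)$ depends only on the signs of the numbers $\alpha\cdot x$. So if $\sigma(x)\neq\sigma(x')$, then $|\alpha\cdot x|\leq\|x-x'\|$ for some $\alpha$. For a given $i$, spreading in rank $1$ shows that only $O(KM_{1,t})$ indices $i'$ satisfy $|\alpha\cdot(v_i-v_{i'})|\leq2Ks_t$ for some $\alpha$. This proves (1).

For $i,i'\in I$, the same count gives $\|q_i(v)-q_{i'}(v)\|=O(1+KM_{1,t})=O(Ks_t)$. Since $H$ is $O(1)$-Lipschitz, the vector
\[
p_i-p_{i'}=\big(q_i(v)-q_{i'}(v)\big)+\big(H(v_i)-H(v_{i'})\big)+(E_i-E_{i'})
\]
has norm $O(Ks_t)$. The subsimplex whose position is the coordinatewise minimum of the $p_i$, $i\in I$, is then as claimed in (2).
\end{proof}

Sparsity supplies the spreading condition in the one rank where we did not ask for it.

\begin{lem}\label{lem:top}
There is an $\varepsilon_0=\varepsilon_0(d,w)>0$ such that, if $\varepsilon S\leq\varepsilon_0$ and $M_{d-1,t}\geq1$, then every approximate solution of level $t$ also satisfies the spreading condition for $r=d-1$.
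\end{lem}

\begin{proof}
By Lemma \ref{lem:walls}, the simplices whose points lie in a ball of radius $s_t$ are contained in a subsimplex of size at most $Cs_t$, for a constant $C\geq1$. The largest value of $k/(\log k)^\gamma$ for $2\leq k\leq Cs_t$ is $O(s_t/(\log s_t)^\gamma)$, and $\log s_t\geq t$. The number of these simplices is therefore at most $\max\{1,O(\varepsilon S\,2^tt^{1-\gamma})\}$. The lemma follows because $\gamma-1\geq10d(d-1)$.
\end{proof}

We now describe the randomness. Let $\psi(\tau)=\max\{0,\min\{1,2-2|\tau|\}\}$, so that $\psi=1$ on $[-\frac12,\frac12]$ and $\psi=0$ outside $(-1,1)$. For each root $\beta$ and each $\nu\in\ZZ$, let $U_{\beta,\nu}$ be uniform on $[0,1]$, all independent. Given $\lambda>0$, define
\begin{equation}\label{eq:phi}
\phi_\beta(\tau)=\sum_{\nu\in\ZZ}\psi(\tau/\lambda-\nu)\,U_{\beta,\nu}.
\end{equation}
At each $\tau$, at most two of the coefficients are nonzero, and one of them equals $1$. Hence $\phi_\beta$ takes values in $[0,2]$ and is $(2/\lambda)$-Lipschitz, and $\phi_\beta(\tau)$ is uniformly distributed modulo $1$ for every $\tau$.

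The next proposition is the main step. We move the points by random amounts which are much larger than $s_t$, and which vary slowly from place to place. This divides the points of an $F$-ball almost evenly, on average, between smaller balls. The outcome is close to the average because the points affected by any one random variable lie near a flat of higher rank, where there are far fewer of them.

\begin{prop}\label{prop:step}
There is a $t_0=t_0(d,w)\geq10d$ with the following property. If $\varepsilon S\leq\varepsilon_0$ and $t>t_0$, and there is an approximate solution of level $t$, then there is one of level $t-1$.
\end{prop}

\begin{proof}
Throughout, $t$ is assumed to be large in terms of $d$ and $w$ only. In particular $M_{d-1,t}\geq1$, so by Lemma \ref{lem:top} the given solution is spreading in all ranks. Write
\[
s=s_t,\qquad a=t^2s,\qquad\lambda=t^8s,\qquad M_r=M_{r,t}.
\]
With $\phi_\beta$ as in \eqref{eq:phi}, let $\xi_\beta(\tau)=2a\operatorname{dist}(\phi_\beta(\tau),\ZZ)$. This function is $4t^{-6}$-Lipschitz, and $\xi_\beta(\tau)$ is uniform on $[0,a]$ for every $\tau$. Define
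\[
h_\beta'=h_\beta+\xi_\beta,\qquad v_i'=v_i+E_i-\sum_\beta\xi_\beta(\beta\cdot v_i)\,\beta .
\]
Then $\|v_i'-v_i\|\leq d^2a$. We verify the three conditions at level $t-1$. The first two always hold, and the third holds with positive probability.

\smallskip
\textit{Slope}: We have $t^{-5}+4t^{-6}\leq(t-1)^{-5}$.

\smallskip
\textit{Error}: By the definition of $v_i'$, we have $v_i'+G'(v_i)=H(v_i)+E_i=z_i-q_i(v)$. Therefore
\[
z_i-q_i(v')-H'(v_i')=\big(q_i(v)-q_i(v')\big)+\big(G'(v_i)-G'(v_i')\big).
\]
The first term has norm $O(t^2M_1)$ by Lemma \ref{lem:walls}, and the second has norm $O(t^{-5}a)$. Both are $O(s/t^3)$, whereas $s_{t-1}/(t-1)^2\geq s/(2t^2)$.

\smallskip
\textit{Spreading}: For each flat $F$ of rank $r\leq d-2$, choose a maximal set $N_F\subset V$ whose points are at mutual $F$-distances at least $s/t^2$. For $y\in N_F$, let $X_{F,y}$ be the number of indices $i$ with
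\begin{equation}\label{eq:count}
\|v_i'-y\|_F<s_{t-1}+s/t^2 .
\end{equation}
Every $F$-ball of radius $s_{t-1}$ is contained in one of these balls, so it is enough to avoid all the events $X_{F,y}>M_{r,t-1}$. An index satisfying \eqref{eq:count} must belong to the set
\[
I_{F,y}=\{i:\|v_i-y\|_F\leq2d^2a\},
\]
which does not depend on the random variables. Only finitely many of these sets are nonempty, and spreading gives
\begin{equation}\label{eq:I}
|I_{F,y}|=O(t^{2r}M_r).
\end{equation}
We bound the probability of one event in Steps 1 to 3, and avoid them all in Step 4.

\smallskip
\textbf{Step 1.} \emph{The roots in $F$ act almost as a translation.} Fix $F$ and $y$, and condition on the variables $U_{\beta,\nu}$ with $\beta\in F$. Put
\[
u=\sum_{\beta\in F}\xi_\beta(\beta\cdot y)\,\beta,\qquad Z_i=\sum_{\beta\notin F}\xi_\beta(\beta\cdot v_i)\,\beta ,
\]
so that $u$ is now a fixed vector. For $i\in I_{F,y}$ and $\beta\in F$ we have $|\xi_\beta(\beta\cdot v_i)-\xi_\beta(\beta\cdot y)|=O(t^{-6}a)$. Hence $\|v_i'-(v_i-u-Z_i)\|=O(s/t^2)$. Since $s_{t-1}=s/2-s/(2t)$, it follows that $X_{F,y}\leq Y$, where
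\[
Y=\#\{i\in I_{F,y}:\|v_i-(y+u+Z_i)\|_F<s/2\}.
\]

\smallskip
\textbf{Step 2.} \emph{The mean of $Y$.} Let $g(x)$ be the number of indices $i$ with $\|v_i-x\|_F<s/2$. Each $Z_i$ has the same distribution as $Z=\sum_{\beta\notin F}\zeta_\beta\beta$, where the $\zeta_\beta$ are independent and uniform on $[0,a]$. By linearity of expectation, $\EE Y\leq\EE\,g(y+u+Z)$.

Since $1\leq r\leq d-2$, the partition defining $F$ has a block $B\neq[d]$ with at least two elements. Let $\beta$ be a root with exactly one of its two indices in $B$. Then $\beta\notin F$ and $\|\beta\|_F=1$. For any $x$, the $F$-balls of radius $s/2$ centered at $x$ and $x+s\beta$ are disjoint, and they lie in one $F$-ball of radius $s$. Thus
\[
g(x)+g(x+s\beta)\leq M_r .
\]
Covering $[0,a]$ by $\lceil t^2/2\rceil$ intervals of length $2s$, we get
\[
\frac1a\int_0^ag(x+\zeta\beta)\,d\zeta\leq\frac{\lceil t^2/2\rceil\,sM_r}{a}\leq\frac{M_r}2\left(1+\frac1{t^2}\right).
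\]
Averaging over $\zeta_\beta$ first, we see that the same bound holds for $\EE Y$. On the other hand,
\[
M_{r,t-1}=\frac{M_r}2\left(\frac t{t-1}\right)^{10dr}\geq\frac{M_r}2\left(1+\frac{30}t\right).
\]
Therefore $M_{r,t-1}\geq\EE Y+M_r/t$.

\smallskip
\textbf{Step 3.} \emph{The deviation of $Y$.} Say that $U_{\beta,\nu}$ is \textbf{attached} to $i$ if $|\beta\cdot v_i-\nu\lambda|<\lambda$. At most $d^2$ variables are attached to $i$, and they determine $v_i'$ and $Z_i$. For $\beta\notin F$, let $\kappa_{\beta,\nu}$ be the number of indices in $I_{F,y}$ to which $U_{\beta,\nu}$ is attached. Changing this variable changes $Y$ by at most $\kappa_{\beta,\nu}$.

Let $F'$ be the flat of rank $r+1$ obtained by merging the two blocks joined by $\beta$. Every root of $F'$ is a signed sum of at most three roots of $F\cup\{\beta\}$. So the points counted by $\kappa_{\beta,\nu}$ are at mutual $F'$-distances $O(\lambda)$, and spreading in rank $r+1$ gives $\kappa_{\beta,\nu}=O(t^{8(r+1)}M_{r+1})$. Also $\sum\kappa_{\beta,\nu}\leq d^2|I_{F,y}|$. By \eqref{eq:I} and $r\leq d-2$,
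\[
\sum\kappa_{\beta,\nu}^2=O\big(t^{10r+8}M_rM_{r+1}\big)=O\big(t^{10r+8-10d}M_r^2\big)=O\big(t^{-12}M_r^2\big).
\]
By Step 2 and Theorem \ref{thm:mcd}, the probability that $Y>M_{r,t-1}$ is at most $e^{-t^2}$. This holds for all values of the variables on which we conditioned. So the event $X_{F,y}>M_{r,t-1}$ has probability at most $e^{-t^2}$.

\smallskip
\textbf{Step 4.} \emph{Dependence.} This event is determined by the variables attached to $I_{F,y}$, and by \eqref{eq:I} there are $O(2^t)$ of them. Each variable is attached to $O(t^8M_1)=O(2^t)$ indices. By the spacing of the sets $N_F$, each index lies in $O(t^{4d})$ of the sets $I_{F,y}$. So each event shares variables with $O(t^{4d}4^t)$ others. By Theorem \ref{thm:lll}, with positive probability none of the events occurs.
\end{proof}

\section{Exact solutions and subdivisions of $n\Delta_{d-1}$}\label{sec:exact}

We can now prove Theorem \ref{thm:plant}. The constants are chosen in this order: first $t_0$ from Proposition \ref{prop:step}, then a large $S$, and finally a small $\varepsilon\leq\varepsilon_0/S$. Implied constants may depend on $t_0$, which is determined by $d$ and $w$, but not on $S$ or $\varepsilon$.

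For all sufficiently large $t$, the choice $h_\alpha=0$ and $v_i=0$ is an approximate solution of level $t$, because $s_t/t^2$ and $M_{r,t}$ tend to infinity. Repeated use of Proposition \ref{prop:step} then gives an approximate solution $(h,v)$ of level $t_0$. We fix it, and write
\[
s=s_{t_0}=St_02^{t_0},\qquad\lambda=t_0^8s .
\]
By spreading in rank $1$, any slab $|\alpha\cdot x-\theta|\leq2\lambda$ contains $O(1)$ of the points. One more random move will separate them completely.

\begin{lem}\label{lem:separate}
If $S$ is large enough and $\varepsilon S$ is small enough, then there are functions $h_\alpha'$ and points $v_i'\in V$ such that:
\begin{enumerate}
\item each $h_\alpha'$ is $\frac1{100d^2}$-Lipschitz;
\item $H'(v_i')=z_i-q_i(v)$ and $\|v_i'-v_i\|\leq\lambda/4$ for all $i$;
\item $|\alpha\cdot(v_i'-v_{i'}')|>\sqrt s$ for all $\alpha$ and all $i\neq i'$.
\end{enumerate}
\end{lem}

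\begin{proof}
First note that
\begin{equation}\label{eq:far}
\|v_i-v_{i'}\|>6\lambda\qquad\text{for }i\neq i'.
\end{equation}
Otherwise, by Lemma \ref{lem:walls}, two of our simplices would lie in a subsimplex of size $k=O(S)$. Sparsity would give $2\leq\varepsilon k$, which is false when $\varepsilon S$ is small.

Let $h_\beta'=h_\beta+s\phi_\beta$, with $\phi_\beta$ as in \eqref{eq:phi} and with new random variables. Its Lipschitz constant is at most $t_0^{-5}+2t_0^{-8}$, so (1) follows from $t_0\geq10d$. Then $G'$ is $\frac1{100}$-Lipschitz. By the contraction principle $H'$ is a bijection of $V$, and
\begin{equation}\label{eq:expand}
\|H'(x)-H'(x')\|\geq0.99\,\|x-x'\| .
\end{equation}
Define $v_i'$ by the equation in (2). We have
\[
\|H'(v_i')-H'(v_i)\|=\Big\|E_i-s\sum_\beta\phi_\beta(\beta\cdot v_i)\,\beta\Big\|\leq2d^2s ,
\]
so $\|v_i'-v_i\|\leq3d^2s\leq\lambda/4$. This proves (2) for all values of the random variables. It also shows that $v_i'$ depends only on the variables $U_{\beta,\nu}$ with $|\beta\cdot v_i-\nu\lambda|<2\lambda$, since the others do not affect $H'$ within distance $\lambda/4$ of $v_i$.

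If $|\alpha\cdot(v_i-v_{i'})|>\lambda$, then (3) follows from (2). Consider one of the remaining triples $(i,i',\alpha)$, and write $\alpha=e_j-e_l$. By \eqref{eq:far}, some coordinate $l'$ of $v_i-v_{i'}$ differs from its $j$th coordinate by more than $3\lambda$. Necessarily $l'\neq j,l$. The root $\beta=\pm(e_j-e_{l'})$ then satisfies
\[
|\alpha\cdot\beta|=1,\qquad|\beta\cdot(v_i-v_{i'})|>3\lambda .
\]
Let $\nu$ be an integer nearest to $\beta\cdot v_i/\lambda$, and fix all the variables except $U_{\beta,\nu}$. This fixes $v_{i'}'$.

Let $x$ and $\tilde x$ be the values of $v_i'$ when $U_{\beta,\nu}$ equals $u$ and $u+\tau$ respectively, and let $H'$ be the map for the value $u$. Then
\[
H'(x)-H'(\tilde x)=\tau s\,\omega\,\beta,\qquad\text{where }\omega=\psi(\beta\cdot\tilde x/\lambda-\nu).
\]
Since $|\beta\cdot\tilde x/\lambda-\nu|\leq\frac34$, we have $\frac12\leq\omega\leq1$. By \eqref{eq:expand}, $\|x-\tilde x\|\leq3|\tau|s\omega$, and therefore
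\[
|\alpha\cdot(x-\tilde x)|\geq|\tau|s\omega-\|G'(x)-G'(\tilde x)\|\geq0.97\,|\tau|s\omega\geq|\tau|s/3 .
\]
So the values of $U_{\beta,\nu}$ for which (3) fails for our triple lie in an interval of length $6/\sqrt s$. The probability of this failure is at most $6/\sqrt s$.

Each index belongs to $O(1)$ of the triples under consideration. Each point $v_i'$ depends on $O(1)$ variables, and each variable affects $O(1)$ points. So each failure event shares variables with $O(1)$ others. Since $s\geq S$, Theorem \ref{thm:lll} applies when $S$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plant}]
Take $h'$ and $v'$ from Lemma \ref{lem:separate}, and let $f_\alpha(\tau)=\tau/d+h_\alpha'(\tau)$. The difference quotients of $f_\alpha$ lie between $0.99/d$ and $1.01/d$. We find integers which make $v'$ an exact solution, checking the four conditions in turn.

\smallskip
\textit{Position}: By \eqref{eq:roots} and Lemma \ref{lem:separate}(2),
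\[
z_i-q_i(v)=\sum_\alpha f_\alpha(\alpha\cdot v_i')\,\alpha .
\]
By Lemma \ref{lem:walls}, $\|q_i(v')-q_i(v)\|=O(1)$. Hence $z_i-q_i(v')-\sum_\alpha\lfloor f_\alpha(\alpha\cdot v_i')\rfloor\alpha$ is an integer vector in $V$ of norm $O(1)$. Such a vector is a combination of the roots $e_j-e_d$ with integer coefficients of size $O(1)$. We obtain integers
\[
c_{i\alpha}=f_\alpha(\alpha\cdot v_i')+O(1)\qquad\text{with}\qquad z_i=q_i(v')+\sum_\alpha c_{i\alpha}\,\alpha .
\]

\smallskip
\textit{Separation}: This follows from Lemma \ref{lem:separate}(3).

\smallskip
\textit{Monotonicity}: If $\alpha\cdot v_i'<\alpha\cdot v_{i'}'$, then $c_{i'\alpha}-c_{i\alpha}\geq0.99\sqrt s/d-O(1)$. This is positive when $S$ is large.

\smallskip
\textit{Room}: This is trivial for $m=1$, so let $m\geq2$. Sparsity in the subsimplex $b+\ell\Delta$ gives $m\leq\varepsilon\ell$. We have $\|z_i-z_{i'}\|\leq2\ell$ and $\|q_i(v)-q_{i'}(v)\|\leq2wm$, so \eqref{eq:expand} gives $\|v_i'-v_{i'}'\|\leq(2\ell+2wm)/0.99$. Therefore
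\[
w(m-1)+(d-1)|c_{i\alpha}-c_{i'\alpha}|\leq\frac{1.01}{0.99}\,2\ell+O(m)\leq2.1\,\ell+O(\varepsilon\ell),
\]
which is at most $3\ell$ when $\varepsilon$ is small.

\smallskip
We have found an exact solution, with $\varepsilon$ depending only on $d$ and $w$. Proposition \ref{prop:reduce} now gives Theorem \ref{thm:plant}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
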